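\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\ex{\mathrm{ex}}
\def\F{\mathbb{F}}

\title{Tur\'an numbers of hypergraph blowups of $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K_{2,t}(a,b)$ be the $(a+b)$-uniform hypergraph with edges $A_i\cup B_j$, where $A_1,A_2,B_1,\dots,B_t$ are pairwise disjoint, $|A_i|=a$ and $|B_j|=b$. For $t=2$ these are the generalized $4$-cycles of Erd\H{o}s. With $r=a+b$, a star shows that the Tur\'an number of $K_{2,t}(a,b)$ is $\Omega(n^{r-1})$, and this is known to be the right order when $a=1$ and $b\geq 2$. We decide for which $a$ the same holds, for all $t$, in the critical case $b=2$. It holds only for $a=1$: for every $r\geq 4$ there are $t$ and $\eps>0$ with
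$$\ex(n,K_{2,t}(r-2,2))=\Omega(n^{r-1+\eps}).$$
Thus, for large $t$, the Tur\'an numbers of the $4$-uniform hypergraphs $K_{2,t}(1,3)$ and $K_{2,t}(2,2)$ differ by a power of $n$. We also prove that $\ex(n,K_{2,t}(2,2))=O(t^{3/4}n^{13/4})$ for all $t\geq 2$. The lower bound comes from a random selection of nested boxes over a finite field, and the upper bound from a double count weighted by inverse codegrees.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph $H$, the Tur\'an number $\ex(n,H)$ is the maximum size of an $H$-free $r$-uniform hypergraph on $n$ vertices. If no vertex lies in all edges of $H$, then the star, which consists of all $r$-sets through one vertex, is $H$-free. Hence $\ex(n,H)\geq\binom{n-1}{r-1}$. A basic problem about $r$-partite hypergraphs is to decide when this bound has the correct order of magnitude.

The classical example goes back to Erd\H{o}s \cite{Erdos}. A \emph{generalized $4$-cycle} consists of four distinct edges which form two disjoint pairs with the same union. Let $f_r(n)$ be the maximum size of an $n$-vertex $r$-uniform hypergraph containing no such configuration. F\"uredi \cite{Furedi} proved that $f_r(n)=O(n^{r-1})$ for $r\geq 3$, and the constant was lowered by Mubayi and Verstra\"ete \cite{MV} and by Pikhurko and Verstra\"ete \cite{PV}. Recently, Huang, Ma and Yang \cite{HMY} showed that $f_r(n)=\binom{n-1}{r-1}+\lfloor\frac{n-1}{r}\rfloor$ for $r\geq 4$ and large $n$, and Zhang \cite{Zhang} showed that $f_3(n)\leq\binom n2$. Both bounds had been conjectured by F\"uredi.

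Generalized $4$-cycles are instances of the $(a,b)$-blowups studied by F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV}. The $(a,b)$-blowup of $K_{2,t}$, denoted by $K_{2,t}(a,b)$, is obtained by taking pairwise disjoint sets $A_1,A_2$ of size $a$ and $B_1,\dots,B_t$ of size $b$, and letting the edges be the $2t$ sets $A_i\cup B_j$. The $r$-uniform generalized $4$-cycles are exactly the hypergraphs $K_{2,2}(a,b)$ with $a+b=r$. For $r\geq 4$ there is more than one of them, and the results on $f_r(n)$ forbid all of them at once. Huang, Ma and Yang \cite[Section 7]{HMY} asked what happens when a single one is forbidden, and in particular whether $K_{2,2}(1,3)$ and $K_{2,2}(2,2)$ have the same extremal behaviour.

When $a=1$ and $b\geq2$, the star has the right order for every $t$. For triple systems this was proved by Mubayi and Verstra\"ete \cite{MV}, and the dependence on $t$ was improved by Ergemlidze, Jiang and Methuku \cite{EJM}. Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} then showed that, for all $r\geq 3$,
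\begin{equation}\label{eq:known}
\ex(n,K_{2,t}(1,r-1))=O(tn^{r-1}).
\end{equation}
It is natural to ask whether this extends to $a\geq 2$. The deletion method gives a lower bound with exponent $r-\frac{a+b(t-1)}{2t-1}$, which tends to $r-b/2$ as $t$ grows. So the extension fails for $b=1$. The case $b=2$ is critical: the exponent given by deletion never exceeds $r-1$, and tends to $r-1$. Stars, random hypergraphs and the case $a=1$ therefore all point to the order $n^{r-1}$. Our main result shows that this prediction is wrong for every $a\geq 2$.

\begin{theorem}\label{thm:lower}
For every $r\geq 4$ there are an integer $t$ and a real $\eps>0$ such that
$$\ex(n,K_{2,t}(r-2,2))=\Omega_r(n^{r-1+\eps}).$$
\end{theorem}

Together with \eqref{eq:known}, this settles the question for $b=2$: we have $\ex(n,K_{2,t}(a,2))=O_t(n^{a+1})$ for all $t$ if and only if $a=1$. It also shows that the analogue of the question of Huang, Ma and Yang for large $t$ has a negative answer, since $\ex(n,K_{2,t}(1,3))=\Theta_t(n^3)$ whereas $\ex(n,K_{2,t}(2,2))=\Omega(n^{3+\eps})$. Our construction needs $t$ to be large, so their question itself, which is the case $t=2$, remains open.

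In a hypergraph with $n^{r-1+\eps}$ edges, the common link of two $(r-2)$-sets is a graph with $\Omega(n^{2\eps})$ edges on average. Hence Theorem \ref{thm:lower} cannot be proved by keeping all common links bounded, as is done in the random algebraic method of Bukh \cite{Bukh}. In our construction the common links may be large, but each is a union of a bounded number of stars.

A direct count of paths of length two shows that $\ex(n,K_{2,t}(2,2))=O_t(n^{7/2})$. Our second result improves on this, and applies in particular to the generalized $4$-cycle $K_{2,2}(2,2)$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every $t\geq 2$,
$$\ex(n,K_{2,t}(2,2))\leq Ct^{3/4}n^{13/4}.$$
\end{theorem}

Section \ref{sec:upper} contains the proof of Theorem \ref{thm:upper}, and Section \ref{sec:lower} that of Theorem \ref{thm:lower}. We list some open problems in Section \ref{sec:concluding}.

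\section{Upper bound}\label{sec:upper}

For a $4$-uniform hypergraph $\cG$, let $d(u,v,w)$ be the number of edges of $\cG$ containing $u$, $v$ and $w$. We use the fact that a graph with no matching of size $t$ has a vertex cover with fewer than $2t$ vertices.

\begin{definition}
Let $\cG$ be a $4$-partite $4$-uniform hypergraph with parts $Z,W,X,Y$. An edge $zwxy$, with vertices listed in this order, is \emph{$XY$-dominant} if
$$\min\{d(z,w,x),d(z,w,y)\}\geq\max\{2,d(z,x,y),d(w,x,y)\}.$$
\end{definition}

The next lemma uses an idea from the proof of \eqref{eq:known} in \cite{BGJS}. If each edge is weighted by the inverse of a dominating codegree, then each vertex of a cover carries weight at most $1$.

\begin{lemma}\label{lem:weights}
Let $\cG$ be a $K_{2,t}(2,2)$-free $4$-partite $4$-uniform hypergraph whose parts $Z,W,X,Y$ have size at most $n$. Let $x\in X$ and let $y,y'\in Y$ be distinct. Then there are at most $4tn$ pairs $(z,w)$ such that $zwxy$ and $zwxy'$ are $XY$-dominant edges.
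\end{lemma}

\begin{proof}
Let $N$ be the set of these pairs, and give $(z,w)\in N$ the weight $1/d(z,w,y)$. For $x'\in X\setminus\{x\}$, let $N(x')$ be the graph of all $(z,w)\in N$ with $zwx'y\in E(\cG)$. Each such pair forms an edge with both of the disjoint sets $\{x',y\}$ and $\{x,y'\}$. So $N(x')$ has a vertex cover of size less than $2t$.

A vertex $z\in Z$ lies in at most $d(z,x,y)$ members of $N$, and by dominance each of them has weight at most $1/d(z,x,y)$. The same argument applies to vertices of $W$. Therefore $N(x')$ has total weight at most $2t$. Now sum over $x'$. The pair $(z,w)\in N$ is counted $d(z,w,y)-1\geq d(z,w,y)/2$ times, so $|N|/2\leq 2tn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Every $4$-uniform hypergraph has a $4$-partite subhypergraph with at least a $3/32$ fraction of its edges. So it suffices to bound the size of a hypergraph $\cG$ as in Lemma \ref{lem:weights}. At most $4n^3$ edges of $\cG$ contain a triple of codegree $1$, and every other edge is dominant for some two of the four parts. After renaming the parts, the set $E'$ of $XY$-dominant edges satisfies $|E'|\geq(e(\cG)-4n^3)/6$. We may assume that $|E'|\geq 4n^3$.

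For an ordered pair of disjoint $A,A'\in Z\times W$, let $L(A,A')$ be the graph of all $B\in X\times Y$ with $A\cup B,A'\cup B\in E'$. Put $P=\sum_{A,A'}|L(A,A')|$. Each $A$ meets fewer than $2n$ members of $Z\times W$, so convexity gives
\begin{equation}\label{eq:paths}
P\geq\frac{|E'|^2}{n^2}-2n|E'|\geq\frac{|E'|^2}{2n^2}.
\end{equation}

Let $P'$ count the tuples $(A,A',B,B')$ in which $B$ and $B'$ are distinct intersecting edges of $L(A,A')$. Each graph $L=L(A,A')$ has a vertex cover of size less than $2t$, so the sum of the squares of its degrees is at least $|L|^2/(2t)$. Hence
$$P'\geq\sum_{A,A'}\left(\frac{|L(A,A')|^2}{2t}-2|L(A,A')|\right)\geq\frac{P^2}{2tn^4}-2P.$$
On the other hand, there are at most $2n^3$ choices of $(B,B')$. By Lemma \ref{lem:weights}, with $X$ and $Y$ interchanged if necessary, each leaves at most $(4tn)^2$ choices of $(A,A')$. So $P'\leq 32t^2n^5$.

It follows that either $P\leq 8tn^4$ or $P^2\leq 128t^3n^9$. In both cases $P\leq 12t^{3/2}n^{9/2}$, and \eqref{eq:paths} yields $|E'|\leq 5t^{3/4}n^{13/4}$.
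\end{proof}

\section{Lower bound}\label{sec:lower}

We now turn to Theorem \ref{thm:lower}. Fix $r\geq 4$ and let $m=r-1\geq 3$. Our hypergraph is $r$-partite, and each part is a copy of $V=\F_q^M$. Here $M$ depends only on $r$, and $q$ is a large prime. All asymptotic notation in this section refers to $q\to\infty$.

We first outline the idea. We define $m$ nested partitions of $V^m$ into boxes. On a box of level $i$ the first $i$ coordinates are constant, while the later ones range over affine subspaces. A point of $V^m$ is kept if all boxes containing it survive a random selection. Suppose that a common link lies between the parts $i<j\leq m$. The selection at levels $1,\dots,i$ does not change when the $j$th coordinate is moved along a certain subspace depending only on the $i$th coordinate. These levels therefore accept or reject whole stars at once, and we will see that few stars are accepted. The sides of the boxes are generated by affine maps, which is what keeps their dimensions bounded.

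The constants are as follows. Let $k_m=1$ and, for $i=m-1,\dots,1$ in turn, let
$$c_i=(2m+1)(k_{i+1}+1)^m,\qquad \rho_{i+1}=2c_i+1,\qquad k_i=2(\rho_{i+1}+\dots+\rho_m)+2m+3.$$
Note that $k_1>k_2>\dots>k_m$. Further, let
\begin{gather*}
\rho=\rho_2+\dots+\rho_m,\qquad d=(k_1+1)^m,\qquad \sigma=d+k_2+\rho+2,\qquad \varphi=\sigma+\rho+1,\\
M=2\varphi+2d(2m+1),\qquad h=2rM,\qquad t=h^{2m}+1.
\end{gather*}
We prove the theorem with this $t$ and with $\eps=1/M$.

\subsection{Nested boxes}

For all $1\leq \ell<j\leq m$ and $\alpha\in[k_\ell]$, choose independently a map $f_{\ell j\alpha}\colon V\to V$. For $\ell=1$ it is a uniformly random function, and for $\ell\geq 2$ it is a uniformly random affine map. For $w\in V$, put
$$R_{\ell j}(w)=\mathrm{span}\{f_{\ell j\alpha}(w):\alpha\in[k_\ell]\}.$$

\begin{definition}\label{def:box}
Let $v=(v_1,\dots,v_m)\in V^m$ and $i\in[m]$. Set $D_\ell=\{v_\ell\}$ for $\ell\leq i$ and, for $j=i+1,\dots,m$ in turn, set
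$$E_j=\sum_{i\leq \ell<j}\ \sum_{w\in D_\ell}R_{\ell j}(w),\qquad D_j=v_j+E_j.$$
The set $Q_i(v)=D_1\times\dots\times D_m$ is called an \emph{$i$-box}, and $D_1,\dots,D_m$ are its \emph{sides}.
\end{definition}

The subspace $E_j$ depends only on the earlier sides. By induction on $j$, every $u\in Q_i(v)$ gives the same sides as $v$, so the $i$-boxes partition $V^m$. The same induction shows that $Q_{i+1}(v)\subseteq Q_i(v)$. Since $R_{ij}(v_i)\subseteq E_j$, we obtain the following for $i<j\leq m$:
\begin{equation}\label{eq:invariance}
\text{adding an element of $R_{ij}(v_i)$ to $v_j$ changes none of $Q_1(v),\dots,Q_i(v)$.}
\end{equation}

The point of part (ii) of the next lemma is that $c_i$ does not depend on $k_i$.

\begin{lemma}\label{lem:maps}
Every side of every box has at most $q^d$ elements. Moreover, with probability $1-o(1)$, the maps have the following properties.
\begin{itemize}
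\item[(i)] $\dim R_{ij}(w)\geq k_i-2m$ for all $i<j\leq m$ and $w\in V$.
\item[(ii)] If $i<j\leq m$ and $v_i\neq v_i'$, then the $j$th sides of $Q_i(v)$ and $Q_i(v')$ have at most $q^{c_i}$ common elements.
\item[(iii)] Every nontrivial linear combination of the maps $f_{23\alpha}$, $\alpha\in[k_2]$, takes each value at most $q^{k_2}$ times.
\end{itemize}
\end{lemma}

\begin{proof}
We first linearize the maps. For an element $w$ in coordinate $\ell\geq 2$, let $\hat w=(1,w)\in\F_q\times V$. For an element $w$ in coordinate $1$, let $\hat w$ be the standard basis vector of $\F_q^{V}$ indexed by $w$. In both cases $f_{\ell j\alpha}(w)=F_{\ell j\alpha}(\hat w)$ for a uniformly random linear map $F_{\ell j\alpha}$, and the lifts of two distinct elements are linearly independent. The maps
$$T_j\big((s_{\ell\alpha})_{\ell<j,\,\alpha\in[k_\ell]}\big)=\sum_{\ell,\alpha}F_{\ell j\alpha}(s_{\ell\alpha}),\qquad 2\leq j\leq m,$$
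are independent uniformly random linear maps into $V$.

Consider a box $Q_i(v)$ with sides $D_1,\dots,D_m$. Let $S_\ell=\mathrm{span}\{\hat w:w\in D_\ell\}$, a space of dimension $\dim D_\ell+1$. Then
$$E_j=T_j(P_j),\qquad\text{where}\qquad P_j=\bigoplus_{i\leq \ell<j}S_\ell^{k_\ell}.$$
We have $P_i=0$ and $\dim P_{j+1}\leq\dim P_j+k_1(\dim P_j+1)$. Hence $\dim P_j<(k_1+1)^{j-i}\leq d$, which proves the first assertion.

Now take $v,v'\in V^m$ and $i<j$, and use primes for the objects associated with $Q_i(v')$. The space $P_j+P_j'$ has dimension at most $2d$ and is determined by $T_2,\dots,T_{j-1}$. So the probability that $T_j$ vanishes on some $2m+1$ linearly independent vectors of this space is at most $q^{(2d-M)(2m+1)}$. There are $q^{2mM}$ choices of $(v,v')$, and $M>2d(2m+1)$. Thus, with probability $1-o(1)$,
\begin{equation}\label{eq:kernel}
\dim\big(\ker T_j\cap(P_j+P_j')\big)\leq 2m\qquad\text{for all $v,v',i,j$.}
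\end{equation}

Assume \eqref{eq:kernel}. The space $R_{ij}(v_i)$ is the image under $T_j$ of the $k_i$-dimensional subspace $S_i^{k_i}$ of $P_j$, so (i) holds.

For (ii), put $a_\ell=\dim(S_\ell\cap S_\ell')$. As $v_i\neq v_i'$, we have $a_i=0$. For $j>i$, \eqref{eq:kernel} gives
$$\dim(E_j\cap E_j')\leq 2m+\dim(P_j\cap P_j')\leq 2m+k_{i+1}\sum_{i<\ell<j}a_\ell.$$
The vectors of $S_j\cap S_j'$ whose first entry is $0$ form the space $\{0\}\times(E_j\cap E_j')$. By induction on $j$, it follows that
$$a_j\leq 1+\dim(E_j\cap E_j')\leq(2m+1)(k_{i+1}+1)^{j-i-1}\leq c_i.$$
The set $D_j\cap D_j'$ is empty or a coset of $E_j\cap E_j'$, so (ii) holds.

Finally, the linear part of a fixed nontrivial combination in (iii) is a uniformly random linear map $V\to V$. There are $O(q^{k_2(M-k_2)})$ subspaces of dimension $k_2$ in $V$, so this map vanishes on one of them with probability $O(q^{-k_2^2})$. There are fewer than $q^{k_2}$ combinations and $k_2\geq 2$, so (iii) holds with probability $1-o(1)$.
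\end{proof}

We call the maps \emph{generic} if they satisfy (i)--(iii).

\subsection{The hypergraph and its common links}

Having chosen the maps, we make the following random choices, all independently.
\begin{itemize}
\item Each $1$-box is \emph{alive} with probability $q^{\varphi-M}$.
\item For $2\leq i\leq m$, each $i$-box is \emph{alive} with probability $q^{-\rho_i}$.
\item Each $1$-box $Q$ receives a set $Y(Q)\subseteq V$, which contains each element of $V$ with probability $q^{-\sigma}$.
\end{itemize}
Boxes of different levels are treated as different objects here. Let $\cH$ be the $r$-partite $r$-uniform hypergraph whose edges are the tuples $(v,y)\in V^m\times V$ such that $Q_1(v),\dots,Q_m(v)$ are all alive and $y\in Y(Q_1(v))$. For any fixed choice of the maps, each tuple is an edge with probability $q^{\varphi-M-\rho-\sigma}=q^{1-M}$.

Fix $1\leq i<j\leq r$. Let $A$ and $A'$ be disjoint sets, each having one vertex in every part other than $i$ and $j$. Their \emph{common link} $L$ is the set of pairs $B$, with one vertex in part $i$ and one in part $j$, such that $A\cup B$ and $A'\cup B$ are edges of $\cH$. A \emph{centre} of $L$ is a vertex of part $i$ which lies in some member of $L$.

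\begin{lemma}\label{lem:centres}
For fixed $i,j,A,A'$, the probability that the maps are generic and $L$ has more than $h^{2m}$ centres is $O(q^{2M-h})$.
\end{lemma}

\begin{proof}
For any pair $B$ between the parts $i$ and $j$, let $v(B),v'(B)\in V^m$ consist of the first $m$ coordinates of $A\cup B$ and $A'\cup B$, respectively. These tuples agree in the coordinates belonging to $\{i,j\}$ and differ in all others. For $\ell\leq i$, we call $(Q_\ell(v(B)),Q_\ell(v'(B)))$ the \emph{$\ell$-pair} of $B$. There are at most $q^{2M}$ different $\ell$-pairs.

\medskip

\noindent\emph{Claim 1.} Fix the maps and a vertex $w$ of part $i$. If $j\leq m$, assume that $\dim R_{ij}(w)\geq k_i-2m$. Then the expected number of pairs $(Q,Q')$ with $Q\neq Q'$ which are the $1$-pair of some $B\in L$ containing $w$ is at most $q^{-M-1}$.

\medskip

\noindent\emph{Proof of Claim 1.} If $j=r$, then $w$ determines the $1$-pair. Two distinct $1$-boxes are both alive with probability $q^{2\varphi-2M}\leq q^{-M-1}$.

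Let $j\leq m$. Divide the pairs $B\ni w$ into classes according to the coset of $R_{ij}(w)$ containing their other vertex. There are at most $q^{M-k_i+2m}$ classes. By \eqref{eq:invariance}, all members of a class have the same $\ell$-pair for each $\ell\leq i$.

Consider a class with $1$-pair $(Q,Q')$, where $Q\neq Q'$. Then each of its $\ell$-pairs consists of two distinct boxes. If the class meets $L$, then these $2i$ boxes are alive, and the vertices of $A$ and $A'$ in part $r$ belong to $Y(Q)$ and $Y(Q')$, respectively. This has probability
$$q^{2(\varphi-M-\sigma-\rho_2-\dots-\rho_i)}=q^{2(1-M+\rho_{i+1}+\dots+\rho_m)}=q^{k_i-2m-1-2M}.$$
Multiplying by the number of classes gives the claim.

\medskip

\noindent\emph{Claim 2.} The lemma holds if $i\geq 2$.

\medskip

\noindent\emph{Proof of Claim 2.} Condition on a generic choice of the maps. Say that an $\ell$-pair is \emph{used} if it is the $\ell$-pair of a member of $L$. The $i$-pair of $B$ determines the vertex of $B$ in part $i$. So it is enough to show that, outside an event of probability $O(q^{2M-h})$, at most $h^{2\ell}$ of the $\ell$-pairs are used for each $\ell\leq i$.

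The sets $A$ and $A'$ have different vertices in part $1$, so the $1$-pairs are the edges of a bipartite graph $\Gamma$ on at most $2q^{2M}$ boxes. A box contains at most $q^{2d}$ of the tuples $v(B)$ or $v'(B)$, so $\Gamma$ has maximum degree at most $q^{2d}$. The probability that some vertex of $\Gamma$ has $h$ alive neighbours is therefore at most
$$2q^{2M}(q^{2d+\varphi-M})^h\leq 2q^{2M-h}.$$
By Claim 1, summed over $w$, the expected number of used edges of $\Gamma$ is at most $q^{-1}$. Whether $(Q,Q')$ is used depends only on $Y(Q)$, $Y(Q')$ and the boxes contained in $Q$ or $Q'$. These events are independent for the edges of a matching, so the probability that $\Gamma$ has a matching of $h$ used edges is at most $q^{-h}$. Outside these two events, the used edges form a bipartite graph with maximum degree and matching number less than $h$. By K\H{o}nig's theorem, there are at most $h^2$ of them.

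Now let $2\leq\ell\leq i$ and fix an $(\ell-1)$-pair $(Q,Q')$. Since $\ell-1<i$, the boxes $Q$ and $Q'$ have different $(\ell-1)$th coordinates. By Lemma \ref{lem:maps}(ii), the pairs $B$ whose $(\ell-1)$-pair is $(Q,Q')$ give at most $q^{2c_{\ell-1}}$ different tuples $v(B)$, and hence at most that many boxes $Q_\ell(v(B))$. Each of these boxes is alive with probability $q^{-\rho_\ell}=q^{-2c_{\ell-1}-1}$, so at least $h$ of them are alive with probability at most $q^{-h}$. The same holds for the boxes $Q_\ell(v'(B))$.

Take a union bound over $\ell$ and $(Q,Q')$. Outside an event of probability $2mq^{2M-h}$, every $(\ell-1)$-pair contains at most $h^2$ used $\ell$-pairs. Each used $\ell$-pair is contained in a used $(\ell-1)$-pair, so the claim follows by induction on $\ell$.

\medskip

When $i=1$, the tuples $v(B)$ and $v'(B)$ may lie in the same $1$-box. We call such a pair $B$ a \emph{loop}. For the rest of the proof, let $i=1$ and condition on a choice of the maps $f_{\ell j'\alpha}$ with $\ell\geq 2$ which satisfies Lemma \ref{lem:maps}(iii). The maps with $\ell=1$ remain random.

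\medskip

\noindent\emph{Claim 3.} For each vertex $w$ of part $1$, the probability that $L$ has a loop containing $w$ is at most $q^{-M-1}$.

\medskip

\noindent\emph{Proof of Claim 3.} Suppose first that $j\geq 3$. Let $a\neq 0$ be the difference of the vertices of $A$ and $A'$ in part $2$. If some loop contains $w$, then $a\in R_{12}(w)$. This space is spanned by $k_1$ independent uniform vectors, so it contains $a$ with probability at most $q^{k_1-M}$. If $j=r$, then $w$ determines the $1$-box of the loop, and this box has to be alive. In this case the probability in the claim is at most $q^{k_1+\varphi-2M}\leq q^{-M-1}$, as required. If $3\leq j\leq m$, we conclude that the expected number of loops containing $w$ is at most $q^{k_1}$.

Next suppose that $j=2$. As $m\geq 3$, part $3$ is one of the first $m$ parts. Let $a\neq 0$ be the difference of the vertices of $A$ and $A'$ in this part. Let $B=(w,u)$, where $u\in V$ is uniformly random. If $B$ is a loop, then $a$ lies in the space $E_3$ associated with $Q_1(v(B))$. Write $f^\circ$ for the linear part of an affine map $f$. Then $E_3$ is spanned by the vectors
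$$f_{13\alpha}(w),\qquad f_{23\beta}(u),\qquad f^\circ_{23\beta}(f_{12\alpha}(w))\qquad(\alpha\in[k_1],\ \beta\in[k_2]),$$
of which there are at most $d$. A fixed nontrivial linear combination of them is a sum of functions, one for each of the independent uniform vectors $f_{13\alpha}(w)$, $u$ and $f_{12\alpha}(w)$. By Lemma \ref{lem:maps}(iii), at least one of these functions takes each value at most $q^{k_2}$ times. So the combination equals $a$ with probability at most $q^{k_2-M}$, and $a\in E_3$ with probability at most $q^{d+k_2-M}$.

Thus, whenever $j\leq m$, the expected number of loops containing $w$ is at most $q^{d+k_2}$. If a loop with $1$-box $Q$ belongs to $L$, then $Q$ is alive and $Y(Q)$ contains the two distinct vertices of $A$ and $A'$ in part $r$. The probability in the claim is therefore at most
$$q^{d+k_2}\cdot q^{\varphi-M-2\sigma}=q^{d+k_2+\rho+1-\sigma-M}=q^{-M-1}.$$
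This proves the claim.

\medskip

For a vertex $w$ of part $1$, let $X_w$ be the event that $w$ is a centre and, if $j\leq m$, that $\dim R_{1j}(w)\geq k_1-2m$. Claims 1 and 3 give $\mathbb{P}(X_w)\leq 2q^{-M-1}$. Under our conditioning, the boxes with first coordinate $w$ are determined by the values at $w$ of the random functions $f_{1j'\alpha}$. The event $X_w$ depends only on these values and on the random choices made for these boxes. So the $q^M$ events $X_w$ are independent, and at least $h$ of them occur with probability at most $(2/q)^h$. If the maps are generic, then $X_w$ occurs for every centre $w$. This proves the lemma for $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Call an outcome \emph{bad} if the maps are generic but some common link has more than $h^{2m}$ centres. There are at most $r^2q^{2(r-2)M}$ choices of $i,j,A,A'$. By Lemma \ref{lem:centres}, the outcome is bad with probability $O(q^{(2r-2)M-h})=O(q^{-2M})$. Since $e(\cH)\leq q^{rM}$ always holds, bad outcomes contribute $O(q^{(r-2)M})$ to the expectation of $e(\cH)$.

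For every choice of the maps, the expected number of edges is $q^{(r-1)M+1}$. The maps are generic with probability $1-o(1)$. Hence, for large $q$, there is an outcome with generic maps which is not bad and satisfies
$$e(\cH)\geq\tfrac12q^{(r-1)M+1}.$$

Suppose that this $\cH$ contains a copy of $K_{2,t}(r-2,2)$, formed by sets $A,A'$ of size $r-2$ and pairs $B_1,\dots,B_t$. As $\cH$ is $r$-partite, $A$ and $A'$ miss the same two parts $i<j$, and each $B_s$ has one vertex in each of them. The pairs $B_s$ are disjoint, so the common link of $A$ and $A'$ has at least $t>h^{2m}$ centres. This is a contradiction.

Finally, given a large $n$, use Bertrand's postulate to choose a prime $q$ with $\frac12(n/r)^{1/M}\leq q\leq(n/r)^{1/M}$. Then $\cH$ has at most $n$ vertices and $\Omega_r(n^{r-1+1/M})$ edges.
\end{proof}

\begin{remark}
The assumption $r\geq 4$ is used in Claim 3. For $r=3$ and $(i,j)=(1,2)$, the sets $A$ and $A'$ have no vertex in the first $m$ parts, so every pair $B$ is a loop. By \eqref{eq:known}, the theorem is indeed false for $r=3$.
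\end{remark}

\section{Concluding remarks}\label{sec:concluding}

\begin{itemize}
\item Is $\ex(n,K_{2,2}(2,2))=O(n^3)$? By Theorem \ref{thm:lower}, an argument which works for all $t$ cannot prove this. We note that $\ex(n,K_{2,2}(2,2))\geq\binom{n-1}{3}+\Omega(n^2)$, which is larger than $f_4(n)$. To see this, add to the star at a vertex $u$ a linear $4$-uniform hypergraph with $\Omega(n^2)$ edges on the other vertices. Any copy of $K_{2,2}(2,2)$ would have two edges which avoid $u$ and share two vertices.
\item For large $t$, our bounds on $\ex(n,K_{2,t}(2,2))$ have exponents $3+\eps$ and $13/4$. We made no attempt to optimize $\eps$ or $t$, and we have no conjecture for the true exponent.
\item Theorem \ref{thm:lower} concerns $b=2$. It would be interesting to know whether some $K_{2,t}(a,b)$ with $b\geq 3$ has Tur\'an number of larger order than $n^{a+b-1}$.
\end{itemize}

\end{document}
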